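\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
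\newcommand{\cD}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The Penrose inequality for graphs of higher codimension]{The Penrose inequality for graphs of higher codimension: convexity of the horizon, rigidity and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the horizon of a three-dimensional asymptotically flat graph with nonnegative scalar curvature and flat normal bundle consists of convex surfaces, whatever the codimension. Such graphs therefore satisfy the Penrose inequality with no assumption on the shape or topology of the horizon. In all dimensions we classify the case of equality in the inequality of Mirandola and Vit\'orio, and we remove the hypothesis on the normal bundle when the horizon is connected and star-shaped. Examples of codimension two show that it cannot be removed when the horizon has two convex components.
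\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a complete connected Riemannian manifold, possibly with compact boundary. It is called \emph{asymptotically flat} if its scalar curvature $S$ is integrable and the complement of a compact set has coordinates $x\in\real^n\setminus\{|x|\le 1\}$ in which
\[
|g_{ij}-\de_{ij}|+|x||\p g_{ij}|+|x|^2|\p^2g_{ij}|=O(|x|^{-p}),\qquad p>\tfrac{n-2}{2}.
\]

\begin{definition}
With $\om_{n-1}$ the area of the unit sphere of $\real^n$, the ADM mass of $M$ is
\[
m_{ADM}=\lim_{r\to\infty}\frac{1}{2(n-1)\om_{n-1}}\int_{|x|=r}(\p_ig_{ij}-\p_jg_{ii})\frac{x_j}{r}.
\]
\end{definition}

This quantity goes back to \cite{adm}, and it does not depend on the coordinates \cite{ba}. The Riemannian Penrose inequality bounds it from below in terms of a minimal boundary. It was proved by Huisken and Ilmanen \cite{hi} and Bray \cite{br} for $n=3$, by Bray and Lee \cite{bl} for $n\le7$, and recently by Bi and Zhu \cite{bz} for all $n$. The following form is obtained by applying \cite[Theorem 1.2]{bz} to the outermost minimizing enclosure of the boundary; see \cite[Proposition 5.4]{bdks}.

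\begin{theoremA}[\cite{br,bl,bz}]
Let $M^n$ be asymptotically flat, with $S\ge0$ and with smooth compact minimal boundary. Let $A_{\min}$ be the least area of a hypersurface enclosing $\p M$. Then
\[
m_{ADM}\ge\frac12\Big(\frac{A_{\min}}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\]
If equality holds and $\p M$ is the only enclosure of area $A_{\min}$, then $M$ is isometric to a Schwarzschild exterior.
\end{theoremA}

For graphs in Euclidean space one asks for a bound in terms of the whole area of the boundary, which may exceed $A_{\min}$. Lam \cite{lam} obtained such a bound for hypersurfaces with convex horizon. His work was extended by de Lima and Gir\~ao \cite{lg} and by Huang and Wu \cite{hw1,hw2}, who also treated the case of equality. Mirandola and Vit\'orio \cite{mv} passed to arbitrary codimension (see also \cite{sg}). We work in their setting, except that we assume smoothness where they assume class $C^2$.

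\begin{definition}\label{def-graph}
Let $\Om\subset\real^n$ be a nonempty bounded open set with smooth boundary $\Si$ and connected exterior. Denote its components by $\Om_1,\dots,\Om_k$ and put $\Si_i=\p\Om_i$. Let $f:\real^n\setminus\Om\to\real^m$ be continuous, smooth outside $\bar\Om$, and constant on each $\Si_i$. Its graph $M$ is an \emph{asymptotically flat graph with horizon $\Si$} if:
\begin{enumerate}[(i)]
\item $M$ is a smooth submanifold with boundary, tangent along $\Si_i\times f(\Si_i)$ to a cylinder $\Si_i\times\ell_i$, where $\ell_i\subset\real^m$ is a line;
\item $S$ is integrable and $|Df|+|x||D^2f|+|x|^2|D^3f|=O(|x|^{-p/2})$ with $p>\frac{n-2}2$.
\end{enumerate}
\end{definition}

We identify $\p M$ with $\Si$. We write $\nu$ for the outward unit normal of $\Om$ in $\real^n$, and we put $A=d\nu$ and $H=\operatorname{tr}A$. A domain is \emph{star-shaped} if $\lan x-x_0,\nu\ran>0$ on its boundary for some $x_0$.

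\begin{theoremB}[{\cite[Theorem 1.3]{mv}}]
If an asymptotically flat graph with horizon $\Si$ has flat normal bundle, then
\[
m_{ADM}=\frac{1}{2(n-1)\om_{n-1}}\Big(\int_{\real^n\setminus\Om}S\,dx+\int_\Si H\,d\Si\Big).
\]
\end{theoremB}

\begin{proposition}[\cite{gl}]\label{guanli}
If $\Om_i$ is star-shaped and $H\ge0$ on $\Si_i$, then
\[
\frac{1}{2(n-1)\om_{n-1}}\int_{\Si_i}H\,d\Si\ge\frac12\Big(\frac{|\Si_i|}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\]
\end{proposition}

The main theorem of \cite{mv} combines these two facts. It states that
\begin{equation}\label{penrose}
m_{ADM}\ge\frac12\Big(\frac{|\Si|}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}
\end{equation}
if $S\ge0$, the normal bundle is flat and every $\Om_i$ is star-shaped. Rigidity was left there as a question.

For $n=3$ the inequality of Proposition \ref{guanli} is now known for all mean convex surfaces \cite{ll,fm}. It is false without a sign condition on $H$, so the obstacle to treating arbitrary horizons is the sign of $H$. In codimension one, Huang and Wu \cite{hw1,hw2} show that the mean curvature of $M$ does not change sign. In higher codimension the mean curvature vector can reverse its direction without vanishing, and their argument does not apply. Our first theorem removes this obstacle in dimension three.

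\begin{theorem}\label{convex}
Let $M^3\subset\real^{3+m}$ be an asymptotically flat graph with horizon $\p\Om$, nonnegative scalar curvature and flat normal bundle. Then every component of $\Om$ is convex.
\end{theorem}

The second theorem makes no assumption on the normal bundle. Its new ingredient is that star-shaped horizons are automatically mean convex. This makes Theorem A applicable, and it also supplies the hypothesis $H\ge0$ of Proposition \ref{guanli}, which is not stated in the arXiv version of \cite{mv}.

\begin{theorem}\label{nonflat}
Let $M^n\subset\real^{n+m}$, $n\ge3$, be an asymptotically flat graph with horizon $\Si$ and $S\ge0$. If $\Om_i$ is star-shaped, then $H\ge0$ on $\Si_i$ and
\[
m_{ADM}\ge\frac12\Big(\frac{|\Si_i|}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\]
In particular, \eqref{penrose} holds if $\Om$ is connected and star-shaped, and in that case equality holds if and only if $M$ is isometric to a Schwarzschild exterior.
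\end{theorem}

These two theorems lead to our main result, which also answers the rigidity question of \cite{mv} in every dimension.

\begin{theorem}\label{main}
Let $M^n\subset\real^{n+m}$ be an asymptotically flat graph with horizon $\Si=\p\Om$, nonnegative scalar curvature and flat normal bundle. If $n=3$, let $\Om$ be arbitrary. If $n\ge4$, assume that each $\Om_i$ is star-shaped. Then
\begin{equation}\label{additive}
m_{ADM}\ge\frac12\sum_{i=1}^k\Big(\frac{|\Si_i|}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}\ge\frac12\Big(\frac{|\Si|}{\om_{n-1}}\Big)^{\frac{n-2}{n-1}}.
\end{equation}
Equality holds in \eqref{penrose} if and only if $\Om$ is a ball $\{|x-x_0|<r_0\}$ and
\begin{equation}\label{model}
f(x)=\gamma\Big(\int_{r_0}^{|x-x_0|}\frac{d\rho}{\sqrt{(\rho/r_0)^{n-2}-1}}\Big)
\end{equation}
for a unit speed curve $\gamma$ in $\real^m$.
\end{theorem}

It is natural to hope that \eqref{penrose} holds for all graphs with $S\ge0$. This is false already in codimension two. Let $b_{n-1}$ be the volume of the unit ball of $\real^{n-1}$.

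\begin{theorem}\label{examples}
Let $\ep>0$. There are asymptotically flat graphs $M^n\subset\real^{n+2}$ with $S\ge0$ and $m_{ADM}<\frac12+\ep$ whose horizon $\Si$ is as follows.
\begin{enumerate}[(a)]
\item For any $n\ge3$ and $k\ge2$: $\Si$ consists of $k$ strictly convex hypersurfaces, and $|\Si|>\om_{n-1}+2(k-1)b_{n-1}-\ep$.
\item For any $n\ge4$: $\Si$ is diffeomorphic to a sphere, has positive scalar curvature, and $|\Si|>1/\ep$.
\end{enumerate}
\end{theorem}

Thus the hypothesis on the normal bundle cannot be dropped from Theorem \ref{main}, and the horizon of a graph need not be outer minimizing. For $k$ star-shaped components, Theorem \ref{nonflat} gives \eqref{penrose} with $|\Si|/k$ in place of $|\Si|$, and by (a) the order of this loss is optimal. By (b), star-shapedness cannot be dropped from Theorem \ref{nonflat} when $n\ge4$.

Theorem \ref{convex} is proved with spinors, in a collar of the horizon. For each $\mu>0$ we use the connection of Witten \cite{wi} built from $\mu$ times the second fundamental form of $M$. For vector-valued second fundamental forms, this connection and its boundary term appear in the work of Hirsch, Payne and Zhang \cite{hpz} and Fang \cite{fang} on several time dimensions. The use of a Weitzenb\"ock formula to rule out small eigenvalues of a boundary Dirac operator comes from Hijazi, Montiel and Zhang \cite{hmz}. If $H$ changes sign, a spectral flow argument produces an approximate zero mode of the boundary operator. As $\mu\to\infty$ it extends to a spinor that is parallel up to an exponentially small error, and the curvature of $\Si$ forbids this.

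We leave two questions open.
\begin{itemize}
\item[a)] Can star-shapedness be removed from Theorem \ref{main} when $n\ge4$? Our spectral flow argument is special to two-dimensional horizons.
\item[b)] For $n=3$, does \eqref{penrose} hold for every connected horizon when the normal bundle is arbitrary?
\end{itemize}

\section{Preliminaries}

Let $B$ be the second fundamental form of $M$ and let $h=\operatorname{tr}B$. The Gauss equation gives $S=|h|^2-|B|^2$. Let $\pi:M\to\real^n$ be the projection. By Definition \ref{def-graph}, the inward conormal $e$ of $M$ along $\Si_i$ is a constant vector of $\real^m$.

\begin{lemma}\label{boundary}
The boundary of $M$ is totally geodesic, and for $X,Y$ tangent to $\Si$,
\begin{equation}\label{Bbdry}
B(X,Y)=-\lan AX,Y\ran\nu,\qquad B(X,e)=0.
\end{equation}
If $S\ge0$, then $|A|\le H$ at every point of $\Si$ where $H\ge0$. In particular, $A=0$ wherever $H=0$.
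\end{lemma}

\begin{proof}
The first assertions hold because $e$ is constant along $\Si_i$ and $\nu$ is normal to $M$. Write $B(e,e)=a\nu+\zeta$ with $\zeta\in\real^m$. The geodesic of $M$ leaving $x\in\Si$ in the direction $e$ projects to the curve $x+\frac12as^2\nu+O(s^3)$. This curve avoids $\Om$, so $a\ge0$. Finally, $S=H^2-|A|^2-2aH$ along $\Si$.
\end{proof}

The next proof uses the observation of Sacksteder \cite{sa}, also exploited in \cite{hw1}, that the tangent plane is constant along a connected set of planar points.

\begin{lemma}\label{star}
If $S\ge0$ and $\Om_i$ is star-shaped, then $H\ge0$ on $\Si_i$.
\end{lemma}

\begin{proof}
After a translation, $\Si_i=\{G=1\}$ with $G$ smooth, positive and homogeneous of degree one on $\real^n\setminus\{0\}$. Then $D^2G(x,\cdot)=0$, and $A=D^2G/|DG|$ on $T\Si_i$. For a function $u$, let $\mathcal Lu(x)$ be the trace of $D^2u(x)$ over the tangent plane of $\Si_i$ at $x/G(x)$.

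Suppose that $\{H<0\}\cap\Si_i$ has a component $N$. Let $V$ be any component of $\Si_i\setminus\bar N$. Since $\Si_i$ is a sphere of dimension at least two, it is unicoherent, so $\p V$ is connected. On $\p V$ we have $H=0$, hence $D^2G=0$ by Lemma \ref{boundary}. By Sard's theorem $DG$ is constant on $\p V$. Thus there is a linear function $L_V$ that agrees with $G$ to second order along $\p V$.

Define $u=G$ on the cone over $\bar N$, and $u=L_V$ on the cone over each $V$. On $\Si_i$, the derivatives of $u-G$ of order $j\le2$ are $O(\operatorname{dist}(\cdot,\bar N)^{3-j})$. So $u$ is of class $C^2$ on $\real^n\setminus\{0\}$. It is homogeneous of degree one, and $\mathcal Lu\le0$, with strict inequality on the cone over $N$.

If $u>0$ everywhere, let $c>0$ be the minimum of $u/|x|$. Where it is attained we have $D^2u\ge cD^2|x|$, so $\mathcal Lu>0$, a contradiction.

Otherwise $L_V\le0$ at some point of some $V$. The set $\Si_i\cap\{L_V\le0\}$ is connected and does not meet $\p V$, so it lies in $V$. Hence $N\subset\{L_V>0\}$, and on the hyperplane $P=\{L_V=1\}$ the function $u$ equals $1$ outside a compact set. Since $D^2u(x,\cdot)=0$ and both $P$ and $\Si_i$ are transversal to the rays from the origin, the inequality $\mathcal Lu\le0$ is an elliptic inequality for $u|_P$. This function attains its minimum, so it is constant by the strong maximum principle. This contradicts $\mathcal Lu<0$ on the cone over $N$.
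\end{proof}

We shall need the following case of the spectral flow formula of Prokhorova \cite[Theorem A]{pr} and Gorokhovsky and Lesch \cite[Section 3]{gle}.

\begin{proposition}[\cite{pr,gle}]\label{sf}
Let $\Si'$ be a compact oriented surface with outward conormal $\mathbf n$. Let $E'$ be a Dirac bundle on $\Si'$, with skew-Hermitian Clifford multiplication $\hat c$, chirality $\epsilon=i\hat c(e_1)\hat c(e_2)$ and Dirac operator $\cA_0$. Let $V$ be a smooth Hermitian endomorphism, let $\sigma:\p\Si'\to\{\pm1\}$ be locally constant, and let $w:\Si'\to S^1$ be smooth. With the boundary condition $\epsilon\hat c(\mathbf n)\chi=\sigma\chi$, the operators
\[
\cA_0+V+t\,\hat c(w^{-1}dw),\qquad 0\le t\le1,
\]
are elliptic and self-adjoint. Up to sign, their spectral flow is $\frac12\operatorname{rank}E'$ times the degree of $w$ on $\{\sigma=1\}$.
\end{proposition}

\section{Proof of Theorem \ref{convex}}

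In this section $\Si$ denotes one component of the horizon and $K$ its Gauss curvature. It suffices to prove that $H\ge0$. Indeed, Lemma \ref{boundary} then gives $2K=H^2-|A|^2\ge0$, and a closed surface in $\real^3$ with $K\ge0$ is convex \cite{cl}.

Suppose that $H$ takes a negative value. Since $\Si$ is compact, $H$ also takes a positive value. Choose closed discs $\De_\pm\subset\{\pm H>0\}$, put $\De=\De_+\cup\De_-$, and let $U\subset\{H\ne0\}$ be a compact neighborhood of $\De$ in $\Si$. Fix a collar $\cC=\Si\times[0,\de]$ of $\Si$ in $M$ so thin that $B\ne0$ on $U\times[0,\de]$. Since $S\ge0$, we have $h\neq0$ wherever $B\ne0$.

Let $\Si'=\Si\setminus\operatorname{int}\De$. Some arc joins the two boundary circles of $\Si'$, so there is a smooth map $w:\Si'\to S^1$ of degree one on $\p\De_+$. Extend $-iw^{-1}dw$ to a real $1$-form $\al$ on $\Si$ and pull it back to $\cC$. Then $d\al$ is supported in $\De\times[0,\de]$.

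Next we use that $M$ is a graph. The squared Jacobian $J$ of $\pi$ vanishes on $\Si$ and is positive on $\cC\setminus\Si$. It is a smooth function of the tangent plane, so $dJ=0$ wherever $B=0$. By Sard's theorem, $J|_\cC$ has intervals of regular values arbitrarily close to $0$. Composing $J$ with a cutoff function, we obtain a smooth $\theta:\cC\to[0,1]$ with
\begin{equation}\label{theta}
\theta=1\text{ near }\Si,\qquad\theta=0\text{ near }\Si\times\{\de\},\qquad B\ne0\text{ on }\supp d\theta.
\end{equation}

Let $E$ be the restriction to $\cC$ of the spinor bundle of $\real^{3+m}$, with the connection $\na$ induced by the Levi-Civita and normal connections. We normalize Clifford multiplication by tangent and normal vectors so that $c(v)$ is Hermitian and $c(v)^2=|v|^2$. For an orthonormal tangent frame we write $c_j=c(e_j)$. For $\mu\ge1$ and $t\in[0,1]$ put
\[
\na^t=\na+it\al,\qquad Z(X)=-i\mu\sum_kc_k\,c(B(X,e_k)),\qquad\hn=\na^t+Z,
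\]
\[
\cD=i\sum_jc_j\hn_j=i\sum_jc_j\na^t_j+\mu\,c(h).
\]
The endomorphisms $Z(X)$ are Hermitian, and $\cD$ is formally self-adjoint. On $\p\cC$ let $P_\pm=\frac12(1\pm c(e))$, where $e$ is the inward unit normal. On $\Si$ put
\[
\hat c(X)=c(e)c(X),\qquad\epsilon=i\,c(e)c(\nu),\qquad\cA=\sum_{j=1}^2\hat c(e_j)\na^t_j+\mu H\epsilon .
\]
The vectors $e$ and $\nu$ are parallel along $\Si$ in the tangent and normal bundles. Hence $\epsilon$ is a parallel Hermitian involution, which anticommutes with $\hat c(X)$. The operator $\cA$ is formally self-adjoint and anticommutes with $c(e)$.

All norms below are $L^2$ norms. The positive constants $C$ and $c_0$ may change from line to line, but they do not depend on $\mu$, $t$ or the small parameter $\ka$.

\begin{claim}\label{weitz}
If $\psi$ is smooth and vanishes near $\Si\times\{\de\}$, then
\[
\|\hn\psi\|^2_\cC\le\|\cD\psi\|^2_\cC+C\|\psi\|^2_{\De\times[0,\de]}+2\|\cA P_+\psi\|_\Si\|P_-\psi\|_\Si.
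\]
\end{claim}

\begin{proof}
The normal bundle is flat, so at each point there is an orthonormal basis with $B(e_j,e_k)=\de_{jk}\eta_j$. Let $j\ne k$. By the Gauss equation, the curvature of $\na$ on $(e_j,e_k)$ is $\frac12\lan\eta_j,\eta_k\ran c_jc_k$. By the Codazzi equation, $\na Z$ is symmetric. Moreover,
\begin{equation}\label{comm}
[Z(e_j),Z(e_k)]=2\mu^2\lan\eta_j,\eta_k\ran c_jc_k.
\end{equation}
Therefore the curvature of $\hn$ is
\[
\widehat R(e_j,e_k)=(\tfrac12+2\mu^2)\lan\eta_j,\eta_k\ran c_jc_k+it\,d\al(e_j,e_k).
\]
Consider the vector field with components $Y_j=\sum_{k\ne j}\re\lan c_jc_k\hn_k\psi,\psi\ran$. For each $k$,
\[
\sum_{j\ne k}\big(c_jc_kZ(e_j)+Z(e_j)c_jc_k\big)=0,
\]
because $c_jc_kc_l+c_lc_jc_k$ is skew in $(j,l)$ for $j,l\neq k$ and vanishes for $l=k$, while $B$ is symmetric. Using this and $S=\sum_{j\ne k}\lan\eta_j,\eta_k\ran$, we find
\begin{align*}
\dv Y&=\sum_{j\ne k}\re\lan c_jc_k\hn_k\psi,\hn_j\psi\ran+\frac12\sum_{j\ne k}\re\lan c_jc_k\widehat R(e_j,e_k)\psi,\psi\ran\\
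&=|\cD\psi|^2-|\hn\psi|^2-(\tfrac14+\mu^2)S|\psi|^2+O(|d\al||\psi|^2).
\end{align*}
On $\Si$, \eqref{Bbdry} gives $\lan Y,e\ran=\re\lan\cA\psi,\psi\ran$. The integral of this function is $2\re\int_\Si\lan\cA P_+\psi,P_-\psi\ran$. The claim follows from the divergence theorem and $S\ge0$.
\end{proof}

\begin{claim}\label{mode}
There is $\ka_0>0$ with the following property. For every large $\mu$ there are $t\in[0,1]$ and a smooth section $\chi=P_+\chi$ over $\Si$ such that
\[
\tfrac12\le\|\chi\|_\Si\le1,\qquad\|\cA\chi\|_\Si+\|\chi\|_U\le Ce^{-\ka_0\mu}.
\]
\end{claim}

\begin{proof}
The parallel Hermitian involution $c(e)c(\nu)c_1c_2$ of $E|_\Si$ commutes with $\hat c$ and $\epsilon$, and it anticommutes with $c(e)$. Let $E'$ be its $+1$ eigenbundle. This is a nonzero Dirac bundle on which $\epsilon=i\hat c(e_1)\hat c(e_2)$. Since $c(e)E'\perp E'$, we have $|P_+v|^2=\frac12|v|^2$ for $v\in E'$.

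Apply Proposition \ref{sf} with $V=\mu H\epsilon$ and $\sigma=\operatorname{sign}H$. The spectral flow is not zero. So for some $t$ there is a smooth section $\chi_0$ of $E'$ over $\Si'$ with
\[
\cA\chi_0=0,\qquad\|\chi_0\|_{\Si'}=1,\qquad\epsilon\hat c(\mathbf n)\chi_0=(\operatorname{sign}H)\chi_0\ \text{ on }\p\Si'.
\]
For any $\vp$ satisfying this boundary condition, expanding the square and integrating the cross term by parts gives
\[
\|\cA\vp\|_{\Si'}^2\ge\mu^2\|H\vp\|_{\Si'}^2-C\mu\|\vp\|_{\Si'}^2+\mu\int_{\p\Si'}|H||\vp|^2 .
\]
We now use an Agmon weight. Let $u:\Si\to[0,1]$ be smooth, equal to $1$ on $U$ and supported in $\{H\ne0\}$. Take $\vp=(e^{\ka\mu u}-1)\chi_0$. Then $|\cA\vp|\le C\ka\mu(|\vp|+|\chi_0|)$, so for large $\mu$,
\[
c_0\|\vp\|_{\Si'}^2\le C\ka^2(\|\vp\|_{\Si'}^2+1).
\]
For a small fixed $\ka=\ka_0$ we conclude that $\|\vp\|_{\Si'}\le C$. Thus $\|\chi_0\|_{U\cap\Si'}\le Ce^{-\ka_0\mu}$.

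Finally, take $\chi=P_+(\rho\chi_0)$, where $0\le\rho\le1$ is a fixed cutoff function that vanishes near $\De$ and equals $1$ outside $U$. Since $\cA\chi=P_-(\hat c(\na\rho)\chi_0)$, this section has the required properties.
\end{proof}

From now on $t=t(\mu)$ is the value given by Claim \ref{mode}.

\begin{claim}\label{parallel}
There is $b>0$ such that for every large $\mu$ there is a smooth section $\Psi$ over $\cC$ with
\[
\|\Psi\|_\Si\ge\tfrac12,\qquad\|\Psi\|_\cC\le e^{b\mu},\qquad\|\hn\Psi\|_\cC\le Ce^{-b\mu}.
\]
\end{claim}

\begin{proof}
Let $0<\ka\le\ka_0/2$ and $\la=e^{-\ka\mu}$. Consider the problem
\[
(\cD+i\la)\psi=0\ \text{ in }\cC,\qquad P_+\psi=\chi\ \text{ on }\Si,\qquad P_+\psi=0\ \text{ on }\Si\times\{\de\}.
\]
The boundary condition is elliptic, because $c(e)$ anticommutes with the symbols $c(e)c(X)$, $X\in T\p\cC$; see \cite[Section 7]{bb}. By Green's formula, any solution satisfies
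\begin{equation}\label{green}
2\la\|\psi\|_\cC^2+\|P_-\psi\|^2_{\p\cC}=\|\chi\|^2_\Si\le1.
\end{equation}
So the homogeneous problem has only the trivial solution. The same computation applies to the adjoint problem $(\cD-i\la)\phi=0$, $P_-\phi=0$. Hence there is a smooth solution $\psi$.

Let $T=(\De\times[0,\de])\cup\supp d\theta$. By \eqref{theta} there is a smooth $u:\cC\to[0,1]$ such that $u=1$ on $T$, $h\ne0$ on $\supp u$, and $\Si\cap\supp u\subset U$. Put $\vp=(e^{\ka\mu u}-1)\psi$. The cross term in $|\cD\vp|^2$ equals $\mu\sum_j\na_j\lan i\,c(h)c_j\vp,\vp\ran+O(\mu|\vp|^2)$, and $c(h)c(e)$ anticommutes with $c(e)$. Therefore
\[
\|\cD\vp\|_\cC^2\ge(c_0\mu^2-C\mu)\|\vp\|_\cC^2-C\mu\|P_+\vp\|_{\p\cC}\|P_-\vp\|_{\p\cC}.
\]
By \eqref{green} and Claim \ref{mode},
\[
\|P_+\vp\|_{\p\cC}\|P_-\vp\|_{\p\cC}\le e^{2\ka\mu}\|\chi\|_U\le C.
\]
On the other hand, $|\cD\vp|\le\la|\vp|+C\ka\mu(|\vp|+|\psi|)$. If $\ka$ is fixed small enough and $\mu$ is large, it follows that $\|\vp\|^2_\cC\le C(1+\|\psi\|^2_\cC)\le C/\la$. Hence
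\[
\|\psi\|_T^2\le Ce^{-2\ka\mu}/\la=Ce^{-\ka\mu}.
\]

Let $\Psi=\theta\psi$. Then $\|\Psi\|_\Si\ge\|\chi\|_\Si\geq\frac12$ and $\|\Psi\|_\cC^2\le e^{\ka\mu}$. By Claim \ref{weitz} and \eqref{green},
\[
\|\hn\Psi\|_\cC^2\le2\la^2\|\psi\|_\cC^2+C\|\psi\|_T^2+2\|\cA\chi\|_\Si\le Ce^{-\ka\mu}.
\]
The claim holds with $b=\ka/2$.
\end{proof}

We measure the local size of $\Psi$ on an exponential scale. For $x\in\Si$ let
\[
\varrho(x)=\inf_V\ \limsup_{\mu\to\infty}\frac1\mu\log\big(\|\Psi\|_V+e^{-b\mu}\big)\in[-b,b],
\]
where $V$ runs over the neighborhoods of $x$ in $\cC$.

\begin{claim}\label{rate}
The function $\varrho$ is identically equal to $-b$.
\end{claim}

\begin{proof}
We extend vector fields from $\Si$ to $\cC$ using the product structure. They are then tangent to $\p\cC$.

First, let $\gamma:[0,1]\to\Si$ be an embedded arc. It is an integral curve of a vector field $X$, whose flow we call $F_s$. Along the flow lines, $|X|\Psi||\le|\hn_X\Psi|+|Z(X)||\Psi|$. By \eqref{Bbdry}, the operator norm $|Z(X)|$ equals $\mu|AX|$ on $\Si$. Let $\Lambda>\int_0^1|A\gamma'|$. For a small neighborhood $V$ of $\gamma(0)$, Gronwall's inequality gives
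\[
\|\Psi\|_{F_1(V)}\le Ce^{\Lambda\mu}\big(\|\Psi\|_V+\|\hn\Psi\|_\cC\big).
\]
Applying this to $\gamma$ and to its reverse, we obtain
\begin{equation}\label{lip}
|\varrho(\gamma(1))-\varrho(\gamma(0))|\le\int_0^1|A\gamma'|.
\end{equation}
In particular, $\varrho$ is continuous.

Second, suppose that $K(x)\ne0$. Let $X,Y$ be coordinate vector fields of $\Si$ near $x$. Then $[\hn_X,\hn_Y]=\mu^2Q+O(1)$, where $Q=\mu^{-2}[Z(X),Z(Y)]$ does not depend on $\mu$. By \eqref{comm} and \eqref{Bbdry}, $Q(x)$ is a nonzero multiple of $K(x)c_1c_2$. So $Q$ is invertible near $x$. Let $\rho$ be a cutoff function supported there and equal to $1$ near $x$. The formal adjoint of $\hn_X$ is $-\hn_X+O(\mu)$, and similarly for $Y$. For large $\mu$, integration by parts gives
\[
c_0\mu^2\|\rho\Psi\|_\cC^2\le\re\int_\cC\lan[\hn_X,\hn_Y]\Psi,\rho^2Q\Psi\ran\le C\|\hn\Psi\|_\cC\big(\|\hn\Psi\|_\cC+\mu\|\rho\Psi\|_\cC\big).
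\]
Thus $\|\rho\Psi\|_\cC\le C\|\hn\Psi\|_\cC$, and $\varrho(x)=-b$. By continuity, $\varrho=-b$ outside the interior $W$ of $\{K=0\}$.

Third, each $x\in W$ is an interior point of a straight segment in $\Si$ along which $A\gamma'=0$. To see this, recall that in a flat surface the asymptotic line through a nonplanar point is straight and never reaches a planar point \cite[Section 5-8]{dc}. So the asymptotic lines through the nonplanar points near $x$ extend a fixed distance in both directions. If $x$ is a limit of such points, we take a limit of these segments. Otherwise $\Si$ is a plane near $x$.

Suppose now that $\max\varrho>-b$. The set where the maximum is attained is a compact subset of $W$. Let $x$ be a point of it farthest from the origin of $\real^3$. By \eqref{lip}, $\varrho$ is constant on a segment having $x$ in its interior, which contradicts the choice of $x$.
\end{proof}

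By Claim \ref{rate} and compactness, there is a collar $V=\Si\times[0,\de']$ with $\|\Psi\|_V\le Ce^{-b\mu/2}$. Then $\|\na\Psi\|_V\le\|\hn\Psi\|_\cC+C\mu\|\Psi\|_V$ tends to zero as well. The trace inequality gives $\|\Psi\|_\Si\to0$, contradicting Claim \ref{parallel}. Hence $H\ge0$, and the theorem follows. \qed

\section{Proof of Theorem \ref{nonflat}}

By Lemma \ref{star}, $H\ge0$ on $\Si_i$. Let $G$ be as in the proof of that lemma. The unit vector field $X=DG/|DG|$ is normal to the dilates of $\Si_i$, so $\dv X\ge0$. If $F\supset\Om_i$ is a bounded set of finite perimeter, with outward normal $\nu_F$, then
\[
|\p^*F|\ge\int_{\p^*F}\lan X,\nu_F\ran=|\Si_i|+\int_{F\setminus\Om_i}\dv X\ge|\Si_i|.
\]
If equality holds throughout, then $\nu_F=X$ almost everywhere. The characteristic function of $F$ is then a nonincreasing function of $G$. So $F$ is a dilate of $\Om_i$, and comparing areas gives $F=\Om_i$.

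The projection $\pi$ is a $1$-Lipschitz homeomorphism from $M$ onto $\real^n\setminus\Om$. It maps an enclosure of $\p M$ onto the boundary of a set containing $\Om$, without increasing area. Hence $A_{\min}\ge|\Si_i|$. If $\Om=\Om_i$, then $A_{\min}=|\Si|$ and $\p M$ is the only enclosure of this area. The boundary of $M$ is minimal by Lemma \ref{boundary}, so Theorem A gives the inequality and the rigidity. Conversely, Schwarzschild exteriors realize equality. \qed

\section{Proof of Theorem \ref{main}}

Each $\Om_i$ is star-shaped and has $H\ge0$, by Theorem \ref{convex} if $n=3$ and by Lemma \ref{star} if $n\ge4$. Theorem B and Proposition \ref{guanli} give the first inequality in \eqref{additive}. The second holds because $s\mapsto s^{(n-2)/(n-1)}$ is subadditive, and it is strict if $k\ge2$.

Assume that equality holds in \eqref{penrose}. Then $k=1$, and by Theorem \ref{nonflat} the manifold $M$ is a Schwarzschild exterior:
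\[
g=ds^2+r(s)^2g_{S^{n-1}},\qquad r(0)=r_0,\qquad r'^2=1-(r_0/r)^{n-2}.
\]
The closed hypersurface $\Si\subset\real^n$ has constant positive sectional curvature, so it is a round sphere. Let $F:S^{n-1}\times[0,\infty)\to\real^n\times\real^m$ be the position vector of $M$. After a translation and a rotation of $S^{n-1}$, we have $F(\xi,0)=(r_0\xi,0)$.

Since the normal bundle is flat, $B$ is diagonal in some orthonormal basis at each point. By the Gauss equation this basis also diagonalizes the Ricci tensor. In the Schwarzschild metric $\p_s$ spans a simple eigenspace of the Ricci tensor, so $\pm\p_s$ belongs to the basis. Thus $B(\p_s,X)=0$ for every vector field $X$ on $S^{n-1}$, which means that $\p_s(XF)=(r'/r)XF$. Integrating, we get
\[
F(\xi,s)=\big(r(s)\xi+a(s),\,b(s)\big),\qquad a(0)=0.
\]
The relation $\lan\p_sF,XF\ran=0$ shows that $a'$ is orthogonal to every tangent vector of $S^{n-1}$. So $a=0$, and $|\p_sF|=1$ gives $|b'|^2=(r_0/r)^{n-2}$. Hence $|db/dr|=((r/r_0)^{n-2}-1)^{-1/2}$, which is \eqref{model}.

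Conversely, the graph of \eqref{model} carries the Schwarzschild metric of mass $r_0^{n-2}/2$. \qed

\section{Proof of Theorem \ref{examples}}

The idea is to use one component of $f$ to stretch a coordinate of $\real^n$, and to switch the stretching on and off slowly. Slowly varying collars are a standard device in this subject; compare \cite{ms}. Write $x=(y,z)\in\real^{n-1}\times\real$. In this section $\na$ and $\De$ are the gradient and the Laplacian in the $(s,z)$-plane.

\begin{proposition}\label{construction}
Let $\Phi(s,z)$ be a smooth function on $\real^2$ such that:
\begin{enumerate}[(i)]
\item $\p_s\Phi\ge0$, $\Phi=\Phi_0(z)$ for $s\le0$, and $\Phi=1-z^2$ for $s\ge1$;
\item $\na\Phi\ne0$ on $\{\Phi=0\}$, and if $n=3$ then $\De\Phi<0$ on $\{\Phi\ge0\}$;
\item for every $\la\ge1$, the metric $|dy|^2+\la^2dz^2$ induces positive scalar curvature on the nonempty hypersurface $\Si=\{|y|^2=\Phi_0(z)\}$.
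\end{enumerate}
Then for every $\ep>0$ there is an asymptotically flat graph in $\real^{n+2}$ with horizon $\Si$, $S\ge0$ and $m_{ADM}<\frac12+\ep$.
\end{proposition}

\begin{proof}
Give the hypersurface $\{|y|^2=\Phi(s,z)\}$ the metric induced by $|dy|^2+L^2(ds^2+dz^2)$. It is then isometric to the zero set of $\Theta=|y|^2-\Phi(s/L,z/L)$ in $\real^{n+1}$. In a basis diagonalizing $D^2\Theta$, the scalar curvature of a level set satisfies $|D\Theta|^4S=2\sum_j\Theta_j^2\sigma_{2,j}$. Here $\sigma_{2,j}$ is the second elementary symmetric function of the eigenvalues other than the $j$-th. This gives
\begin{align*}
|D\Theta|^4S={}&16(n-2)(n-3)\Phi\\
&+\frac{4(n-2)}{L^2}\big((n-1)|\na\Phi|^2-4\Phi\De\Phi\big)+O(L^{-4}),
\end{align*}
uniformly on $\{\Phi\ge0\}$. By (i), (ii) and compactness, we can fix $L>1$ so that $S>0$.

Choose a smooth $w_0:\real\to[0,1]$, equal to $1$ on $[-\frac14,\frac14]$ and to $0$ outside $[-\frac12,\frac12]$. For $\ell>4$ and $\tau\ge0$ put $w(s)=\sqrt{L^2-1}\,w_0(s/\ell)$ and
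\[
M_\tau=\big\{(y,z,Ls,w(s)z)\in\real^n\times\real^2:\ |y|^2=\Phi(s,z)+\tau(s+\ell)^2,\ |s|\le\ell\big\}.
\]
On the part $|s|\le\ell/4$ of $M_0$ the metric is the one considered above, so $S>0$ there. Now let $|s_0|\ge\ell/4$. Near $s=s_0$ the manifold $M_0$ is the product of an interval with $\Si$ or with the unit sphere. At $s=s_0$ the $2$-jet of its metric differs by $O(1/\ell)$ from that of the product metric induced by
\[
|dy|^2+(1+w(s_0)^2)dz^2+L^2ds^2.
\]
By (iii), and since ellipsoids have positive curvature, these product metrics have uniformly positive scalar curvature. So we can fix $\ell$ such that $M_0$ has $S>0$. By compactness, $M_\tau$ is then smooth and has $S>0$ for small $\tau>0$.

The function $\Phi+\tau(s+\ell)^2$ has positive $s$-derivative for $s>-\ell$. Hence $M_\tau$ is a graph over the region between $\Si$ and the sphere of radius $r_1=(1+4\tau\ell^2)^{1/2}$. At $s=-\ell$ this derivative vanishes, and $w=0$ nearby. So condition (i) of Definition \ref{def-graph} holds.

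Near $s=\ell$, $M_\tau$ is the graph of $(u(|x|),0)$ with $u'>0$. For such a graph,
\[
S=\frac{2(n-1)\,\mathfrak m'(r)}{r^{n-1}},\qquad\text{where}\qquad\mathfrak m(r)=\frac{r^{n-2}}2\,\frac{u'^2}{1+u'^2}<\frac{r^{n-2}}2.
\]
Thus $\mathfrak m'>0$ near $r_1$. Decrease $\mathfrak m$ slightly near $r_1$, so that it stays positive and nondecreasing and extends smoothly by a constant for $r\ge r_1$. Solving for $u$, we obtain a graph with $S\ge0$ and a Schwarzschild end of mass less than $r_1^{n-2}/2$. This is less than $\frac12+\ep$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of (a)]
We cut the unit ball along $k-1$ thin slabs. Let $0<\rho<1/(10k)$, and put $z_j=5j\rho$ for $1\le j\le k-1$. Let $\beta(s)$ be smooth, with $\beta=0$ for $s\le0$, $\beta'>0$ for $s>0$, and $\beta(1)=1$. Put $q_j=(z-z_j)^2+\beta(s)$. On $\{\rho^2\le q_j\le4\rho^2\}$ we have $|\na q_j|\ge c_0>0$, and $\De q_j$ is bounded. Define
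\[
\Phi=1-z^2-\sum_j\vartheta(q_j),\qquad
\vartheta(q)=\begin{cases}2\exp\Big(\dfrac{\Lambda}{3\rho^2}-\dfrac{\Lambda}{4\rho^2-q}\Big),&q<4\rho^2,\\0,&q\ge4\rho^2.\end{cases}
\]
The functions $\vartheta(q_j)$ have disjoint supports, contained in $\{|z|\le\frac12\}$. Condition (i) holds, and $\Phi<0$ wherever some $q_j\le\rho^2$.

As $\Lambda\to\infty$, both $|\vartheta'|/\vartheta$ and $\vartheta''/|\vartheta'|$ tend to $+\infty$ uniformly on $[\rho^2,4\rho^2)$. So for large $\Lambda$ we have $\De\Phi\le-2$ on the set where all $q_j\ge\rho^2$. At a zero of $\Phi$, either $z=\pm1$ or some $\vartheta(q_j)\ge\frac34$. In the second case $|\na\vartheta(q_j)|>2$ for large $\Lambda$. In both cases $\na\Phi\ne0$, which proves (ii).

We have $\Phi_0''\le-2$ on each of the $k$ intervals that make up $[-1,1]\setminus\bigcup_j(z_j-\rho,z_j+\rho)$, and $\Phi_0$ is positive somewhere on each of them. Hence $\{|y|^2<\Phi_0(z)\}$ consists of $k$ convex bodies with positive principal curvatures. This property is preserved by linear maps, so (iii) holds.

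The two extreme bodies contain the parts of the unit ball where $z<0$ and where $z>5k\rho$. Each of the other $k-2$ contains an $(n-1)$-disc of radius $\sqrt{1-25k^2\rho^2}$. Surface area is monotone under inclusion of convex sets, so
\[
\liminf_{\rho\to0}|\Si|\ge\om_{n-1}+2(k-1)b_{n-1}.
\]
Now apply Proposition \ref{construction}.
\end{proof}

\begin{proof}[Proof of (b)]
We pinch the unit sphere along many thin necks. Fix points $z_1<\dots<z_N$ in $(-\frac14,\frac14)$. For small $a>0$ put
\[
v_0=(1-z^2)^{1/4},\qquad v_j=\Big(a^2+\frac{(z-z_j)^2}{5a^2}\Big)^{1/2}\quad(1\le j\le N).
\]
Then $v_j''\le1/(5v_j^3)$ on $(-1,1)$ for $0\le j\le N$. Let $v=\mathfrak M(v_0,\dots,v_N)$, where $\mathfrak M$ is the convolution of the minimum function with an even mollifier of support much smaller than $a$. The function $\mathfrak M$ is concave and at most the minimum, and its partial derivatives are nonnegative with sum one. Hence $0<v\le\min_jv_j$ and $v''\le1/(5v^3)$. Also $v=v_0$ for $\frac12\le|z|<1$.

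The function $r=v^2$ satisfies $2rr''-r'^2=4v^3v''<1$. In the metric $|dy|^2+\la^2dz^2$, the scalar curvature of $\{|y|=r(z)\}$ has the sign of
\[
(n-3)(\la^2+r'^2)-2rr'',
\]
which is positive for $n\ge4$ and $\la\geq1$. Near the poles the hypersurface is a piece of an ellipsoid. Thus (iii) holds for $\Phi_0=r^2$, extended by $1-z^2$ for $|z|\ge1$. Conditions (i) and (ii) hold for
\[
\Phi=(1-\beta(s))\Phi_0+\beta(s)(1-z^2),
\]
where $\beta$ is now smooth and nondecreasing, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$.

For small $a$, the function $r$ takes all values in $[a^2,\frac12]$ on each of $N$ disjoint intervals. Projecting to $\real^{n-1}$, we get
\[
|\Si|\ge Nb_{n-1}\big(2^{1-n}-a^{2(n-1)}\big).
\]
Choose $N$ large and then $a$ small, and apply Proposition \ref{construction}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{adm} R. Arnowitt, S. Deser and C. Misner, \emph{Coordinate invariance and energy expressions in general relativity}, Phys. Rev. 122 (1961), 997--1006.
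\bibitem{bb} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. 17 (2012), 1--78.
\bibitem{ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.
\bibitem{bz} Y. Bi and J. Zhu, \emph{Riemannian Penrose inequality in all dimensions}, arXiv:2605.00680.
\bibitem{br} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. 59 (2001), 177--267.
\bibitem{bdks} H. Bray, T. Dolmen, M. Khuri and D. Schmidt, \emph{Proof of the Penrose conjecture for maximally parameterized initial data sets}, arXiv:2610.20559.
\bibitem{bl} H. Bray and D. Lee, \emph{On the Riemannian Penrose inequality in dimensions less than eight}, Duke Math. J. 148 (2009), 81--106.
\bibitem{dc} M. do Carmo, \emph{Differential geometry of curves and surfaces}, Prentice-Hall, 1976.
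\bibitem{cl} S.-S. Chern and R. Lashof, \emph{On the total curvature of immersed manifolds II}, Michigan Math. J. 5 (1958), 5--12.
\bibitem{fang} C. Fang, \emph{Spacetime positive mass theorem with boundary for multiple time dimensions}, arXiv:2609.19711.
\bibitem{fm} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\real^3$}, arXiv:2612.06586.
\bibitem{gle} A. Gorokhovsky and M. Lesch, \emph{On the spectral flow for Dirac operators with local boundary conditions}, arXiv:1310.0210.
\bibitem{gl} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.
\bibitem{hmz} O. Hijazi, S. Montiel and X. Zhang, \emph{Dirac operator on embedded hypersurfaces}, Math. Res. Lett. 8 (2001), 195--208.
\bibitem{hpz} S. Hirsch, A. Payne and Y. Zhang, \emph{The spacetime positive mass theorem with multiple time dimensions}, arXiv:2602.20081.
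\bibitem{hw1} L.-H. Huang and D. Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. 95 (2013), 249--278.
\bibitem{hw2} L.-H. Huang and D. Wu, \emph{The equality case of the Penrose inequality for asymptotically flat graphs}, Trans. Amer. Math. Soc. 367 (2015), 31--47.
\bibitem{hi} G. Huisken and T. Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. 59 (2001), 353--437.
\bibitem{lam} M.-K. G. Lam, \emph{The graphs cases of the Riemannian positive mass and Penrose inequalities in all dimensions}, arXiv:1010.4256.
\bibitem{ll} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.
\bibitem{lg} L. L. de Lima and F. Gir\~ao, \emph{The ADM mass of asymptotically flat hypersurfaces}, arXiv:1108.5474.
\bibitem{ms} C. Mantoulidis and R. Schoen, \emph{On the Bartnik mass of apparent horizons}, Classical Quantum Gravity 32 (2015), 205002.
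\bibitem{mv} H. Mirandola and F. Vit\'orio, \emph{The positive mass theorem and Penrose inequality for graphical manifolds}, arXiv:1304.3504.
\bibitem{pr} M. Prokhorova, \emph{Self-adjoint local boundary problems on compact surfaces. I. Spectral flow}, arXiv:1703.06105.
\bibitem{sa} R. Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. 82 (1960), 609--630.
\bibitem{sg} A. de Sousa and F. Gir\~ao, \emph{The Gauss--Bonnet--Chern mass of higher codimension graphical manifolds}, arXiv:1509.00456.
\bibitem{wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.
\end{thebibliography}

\end{document}
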